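\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Distributions on tables with maximum entropy rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a random non-negative integer matrix with prescribed row and column sums, the expected rows add up to the vector of column sums. This alone bounds the total entropy of the rows. We show that the bound is attained for any number $m$ of columns and arbitrary column sums, provided that no row carries more than an $\varepsilon_m$-fraction of the total. We remove this proviso when $m=2$, and when the column sums take two values and are no smaller than the row sums. The theorem of Norin and Pebody, conjectured by Kleinberg, Sawin and Speyer, is the case of row sums $(n,n,n)$ and column sums $(n,2n)$.
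\end{abstract}
\maketitle

\section{Introduction}

The polynomial method of Croot, Lev and Pach~\cite{CLP} and of Ellenberg and Gijswijt~\cite{EG} gives an exponential upper bound on the size of tri-colored sum-free sets~\cite{BCCGNSU}. Kleinberg, Sawin and Speyer~\cite{KSS} matched this bound up to a subexponential factor. Their construction rests on the following statement, which they had conjectured. Here and below $[a,b]$ denotes an interval of integers.

\begin{thm}[Norin~\cite{Norin}, Pebody~\cite{Pebody}]\label{t:NP}
The maximum entropy distribution on $[0,n]$ with mean $n/3$ is the marginal of an $S_3$-symmetric distribution on triples of non-negative integers with sum $n$.
\end{thm}

Call finitely supported distributions on $\Z^d$ \emph{compatible} if they are the laws of random vectors with constant sum. Pebody proved more generally that three non-increasing distributions on $[0,n]$ are compatible if their means add up to $n$. Lov\'asz and Sauermann~\cite[Theorem~1.4]{LS} extended Theorem~\ref{t:NP} from triples to $k$-tuples. Recently, Keevash and Lim~\cite[Theorem~1.5]{KL} proved that the uniform distributions on three layers of $[0,n]^m$ are compatible if the ranks of the layers add up to $mn$. Their result extends to $k$ layers by adding two layers at a time.

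Theorem~\ref{t:NP} and the last two results answer special cases of one question. Fix positive integers $r_1,\dots,r_k$ and $c_1,\dots,c_m$ with the same sum $S$. A \emph{table} is a non-negative integer $k\times m$ matrix with row sums $r_p$ and column sums $c_j$. Write $|x|$ for the sum of the coordinates of $x$. The vectors which occur as the $p$-th row of a table form the set
$$L_p=\{x\in\Z^m_{\ge0}\;:\;x\le c,\ |x|=r_p\}.$$
The rows of a random table have laws on $L_1,\dots,L_k$ whose means add up to $c$. Let $(\mu_1,\dots,\mu_k)$ maximize the sum of the entropies subject to this condition only. We call these distributions the \emph{maximum entropy rows}. They are unique by strict concavity. They have full support, since the rows of a uniformly random table do. Lagrange multipliers therefore give $\rho_1,\dots,\rho_m>0$ such that
\begin{equation}\label{e:gibbs}
\mu_p(x)\ \propto\ \rho^x=\rho_1^{x_1}\cdots\rho_m^{x_m}\qquad (x\in L_p).
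\end{equation}
The question is whether some random table has exactly these row laws. Our main result is as follows.

\begin{thm}\label{t:main}
For every $m\ge2$ there exists $\varepsilon_m>0$ such that the maximum entropy rows are compatible in each of the following cases:
\begin{itemize}
\item[(a)] $r_p\le\varepsilon_mS$ for all $p$;
\item[(b)] $m=2$;
\item[(c)] $c_1,\dots,c_m$ take at most two values, and $\max r_p\le\min c_j$.
\end{itemize}
\end{thm}

In these cases the largest total entropy of the rows of a random table is thus
$$\min_{\rho>0}\Big(\sum_{p=1}^k\log\sum_{x\in L_p}\rho^x-\log\rho^c\Big).$$
When the row sums are equal, we can permute the rows at random to obtain an $S_k$-symmetric distribution. Part (a) then gives the analogue of Theorem~\ref{t:NP} for all $k\ge1/\varepsilon_m$ and all column sums. The column sums may have different orders of magnitude, and a single row may exhaust a column, as it can in Theorem~\ref{t:NP}.

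Theorem~\ref{t:NP} and its extension in~\cite{LS} concern $r_p=n$ and $c=(n,(k-1)n)$, a special case of both (b) and (c). The theorem of Keevash and Lim concerns $c_1=\dots=c_m$, where (\ref{e:gibbs}) is uniform. We expect the maximum entropy rows to be compatible for all row and column sums, but we have not proved this. For $m\ge3$, tables with a large row remain open outside of (c) and~\cite{KL}. We do not optimize $\varepsilon_m$.

The proof also gives two extensions of Pebody's theorem. For an integer $\alpha\ge1$ let $w_\alpha(a)=\binom{a+\alpha-1}{\alpha-1}$. A distribution $\mu$ on $\Z_{\ge0}$ is \emph{$\alpha$-decreasing} if $\mu/w_\alpha$ is non-increasing. This is the discrete $\alpha$-monotonicity studied in~\cite{Steutel}. For $\alpha\ge2$ such a distribution need not be monotone.

\begin{thm}\label{t:one}
Any $\alpha$-decreasing distributions on $[0,n]$ whose means add up to an integer $N\ge\alpha n$ are compatible.
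\end{thm}

The bound $\alpha n$ cannot be lowered to $\alpha(n-1)$. The case $\alpha=1$ is a discrete counterpart of the theorem of Wang and Wang~\cite{WW} on monotone densities.

Call a measure on $\Z^d_{\ge0}$ \emph{decreasing} if its mass function is non-increasing in every coordinate.

\begin{thm}\label{t:many}
Decreasing distributions on $\Z^d_{\ge0}$ whose means add up to $N\in\Z^d_{>0}$ are compatible if they are supported on $\{x: x\le N/(48d^2)\}$.
\end{thm}

Pebody's condition $x\le N$ no longer suffices when $d=2$. Let $X_1$ be uniform on $[0,2]^2$. Let $X_2$ be uniform on $[0,2]^2$ with probability $2/3$ and zero otherwise. Let $X_3$ be uniform on $\{(0,0),(1,0),(0,1)\}$. The means add up to $(2,2)$. If the sum were constant, the event $X_2=0$, of probability $11/27$, would imply the event $|X_1|\ge3$, of probability $1/3$.

Unlike the construction in~\cite{Norin}, our couplings are not explicit. In Section~\ref{s:one} we use duality to prove Theorem~\ref{t:one}, and deduce parts (b) and (c) of Theorem~\ref{t:main}. In Section~\ref{s:hide} we prove a robust form of Theorem~\ref{t:many}. It does not apply directly to the maximum entropy rows, whose supports are too large. In Section~\ref{s:tails} we remove their tails and obtain part (a).

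\section{Notation and the one-dimensional case}\label{s:one}

We use the standard dual description of compatibility, see e.g.~\cite{WW}.

\begin{lem}\label{l:dual}
Let $\mu_1,\dots,\mu_k$ be distributions on a finite set $Q\subset\Z^d$ whose means add up to $N$. Suppose that for all $f_1,\dots,f_k:Q\to\R$ there exist $x_1,\dots,x_k\in Q$ with
\begin{equation}\label{e:dual}
\sum_p x_p=N\qquad\text{and}\qquad\sum_pf_p(x_p)\le\sum_p\E_{\mu_p}f_p.
\end{equation}
Then $\mu_1,\dots,\mu_k$ are compatible.
\end{lem}

\begin{proof}
No hyperplane strictly separates $(\mu_1,\dots,\mu_k)$ from the tuples of point masses at $x_1,\dots,x_k\in Q$ with $\sum_px_p=N$. Hence it is a convex combination of these tuples.
\end{proof}

Note that (\ref{e:dual}) is unaffected if we subtract the same linear function from every $f_p$.

Let $\Delta_m(t)=\{x\in\Z^m_{\ge0}:|x|=t\}$, so that $|\Delta_m(t)|=w_m(t)$. The next lemma also follows from~\cite{KL}. We include a short proof, using an application of Schur's lemma that is familiar in quantum information theory~\cite{BLRV}.

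\begin{lem}\label{l:simplex}
If $t_1,\dots,t_k\in[0,v]$ and $\sum_pt_p=mv$, then the uniform distributions on $\Delta_m(t_1),\dots,\Delta_m(t_k)$ are compatible, with sum $(v,\dots,v)$.
\end{lem}

\begin{proof}
We may assume that $v\ge1$. List each index $p$ consecutively $t_p$ times, and split the list according to the position modulo $v$. This gives $v$ tuples $(p_1,\dots,p_m)$, each consisting of distinct indices. For $z_1,\dots,z_k\in\mathbb C^m$ let $P(z_1,\dots,z_k)$ be the product of the $v$ determinants $\det(z_{p_1},\dots,z_{p_m})$. Then $P$ is a non-zero polynomial, homogeneous of degree $t_p$ in $z_p$, and
\begin{equation}\label{e:inv}
P(gz_1,\dots,gz_k)=(\det g)^vP(z_1,\dots,z_k)\qquad(g\in U(m)).
\end{equation}

Let $V_p$ be the space of forms of degree $t_p$ on $\mathbb C^m$ with the Gaussian $L^2$ inner product. It is an irreducible unitary representation of $U(m)$. The normalized monomials form an orthonormal basis indexed by $\Delta_m(t_p)$. Scale $P$ to a unit vector of $V_1\otimes\dots\otimes V_k$. The squared moduli of its coordinates form a distribution on tuples $(x_1,\dots,x_k)$. By (\ref{e:inv}) for diagonal $g$, we have $\sum_px_p=(v,\dots,v)$ on its support.

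The $p$-th marginal is the diagonal of the operator on $V_p$ obtained by tracing out the other factors from the orthogonal projection onto $P$. This operator commutes with $U(m)$ by (\ref{e:inv}), so it is a scalar.
\end{proof}

Fix $\alpha$, and write $w=w_\alpha$ and $\kappa=\alpha/(\alpha+1)$. Let $\beta_t$ be the distribution on $[0,t]$ proportional to $w$. It is the law of the sum of the first $\alpha$ coordinates of a uniform point of $\Delta_{\alpha+1}(t)$, so its mean is $\kappa t$. For $g:[0,n]\to\R$ define
$$\Phi(g)=\min_{t\in[0,n]}\E_{\beta_t}g,$$
and call every $t$ attaining the minimum a \emph{pivot} of $g$. An $\alpha$-decreasing distribution $\mu$ on $[0,n]$ is a mixture of $\beta_0,\dots,\beta_n$, and therefore
\begin{equation}\label{e:Phi}
\Phi(g)\le\E_\mu g.
\end{equation}

Subtracting a linear function lets us prescribe the average position of the pivots.

\begin{claim}\label{c:tilt}
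Let $g_i:[0,n]\to\R$ be finitely many functions with weights $\pi_i>0$, and let $0\le b\le n\sum_i\pi_i$. Then there exist $\lambda\in\R$ and random pivots $T_i$ of the functions $g_i(a)-\lambda a$ such that $\sum_i\pi_i\E T_i=b$.
\end{claim}

\begin{proof}
Let $G_i(t)=\E_{\beta_t}g_i$. Minimize $\sum_i\pi_i\E G_i(T_i)$ over the laws of $T_i\in[0,n]$, subject to $\sum_i\pi_i\E T_i=b$. This is a feasible linear program. Write the optimal dual multiplier of the last constraint as $\kappa\lambda$. By complementary slackness, every value of an optimal $T_i$ minimizes $G_i(t)-\kappa\lambda t$.
\end{proof}

The next claim is the key step. One choice of pivots serves a whole range of sums.

\begin{claim}\label{c:window}
Let $t_p$ be a pivot of $g_p$ for $p\in[1,k]$, and let $B=\sum_pt_p$. Let $N$ be an integer with
$$\kappa B\le N\le B\qquad\text{and}\qquad N\ge\alpha\max_pt_p.$$
Then there exist $a_p\in[0,t_p]$ with $\sum_pa_p=N$ and $\sum_pg_p(a_p)\le\sum_p\Phi(g_p)$.
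\end{claim}

\begin{proof}
Adding constants, we assume that $\Phi(g_p)=0$ for all $p$. The partial sums of $wg_p$ are then non-negative, and the one ending at $t_p$ is zero. Thus $\sum_{a=b}^{t_p}w(a)g_p(a)\le0$ for all $b\in[0,t_p]$. It follows that $\E_\nu g_p\le0$ for every distribution $\nu$ on $[0,t_p]$ such that $\nu/w$ is non-decreasing on this interval. The translate of $\beta_{t_p-b}$ by $b$ is such a distribution, because for $a\ge b$ we have
$$\frac{w(a-b)}{w(a)}=\prod_{i=1}^{\alpha-1}\Big(1-\frac b{a+i}\Big).$$

Let $v=B-N$, so that $0\le v\le N/\alpha$. We claim that $\sum_p\min(t_p,v)\ge(\alpha+1)v$. This is clear if more than $\alpha$ of the $t_p$ exceed $v$. Otherwise the sum is at least $B-\alpha(N/\alpha-v)=(\alpha+1)v$.

Choose integers $0\le s_p\le\min(t_p,v)$ with sum $(\alpha+1)v$. Lemma~\ref{l:simplex} gives random variables $Y_p$ with laws $\beta_{s_p}$ and sum $\alpha v$. The variables $X_p=t_p-s_p+Y_p$ have sum $B-v=N$, and $\E g_p(X_p)\le0$ by the first paragraph. Hence some outcome of $(X_1,\dots,X_k)$ is as required.
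\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Suppose that there are $k$ distributions, and let $f_1,\dots,f_k:[0,n]\to\R$. Every mean is at most $\kappa n$, so Claim~\ref{c:tilt} applies with unit weights and $b=N/\kappa$. Subtract $\lambda a$ from every $f_p(a)$.

Start from the smallest possible values of the $T_p$, and replace them one at a time by the largest. The sum starts at most $b$, ends at least $b$, and moves in steps of size at most $n$. So some pivots have a sum $B$ with $b-n\le B\le b$. As $b-n=N+N/\alpha-n\ge N$, Claim~\ref{c:window} applies. Together with (\ref{e:Phi}) it gives (\ref{e:dual}).
\end{proof}

To see that the theorem fails for $N=\alpha(n-1)$ and $n\ge2$, let $X_p$ have law $\beta_{t_p}$, where $t_p\le t_1=n$ and $\sum_pt_p=(\alpha+1)(n-1)$. A constant sum would give $\sum_p(t_p-X_p)=n-1$, which is impossible when $X_1=0$.

\begin{proof}[Proof of Theorem~\ref{t:main}(b),(c)]
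For (b), assume by symmetry that $\rho_1\le\rho_2$. The first entry of row $p$ ranges over an interval $[l_p,u_p]$, on which its law is non-increasing. Let $N=c_1-\sum_pl_p$. Since $u_p$ occurs in a table, we have $u_p-l_p\le N$. Subtract $l_p$ from the entry, and apply Theorem~\ref{t:one} with $\alpha=1$ and $n=N$.

For (c), let $n=\max r_p$, and note that $L_p=\Delta_m(r_p)$. Given the entries outside of columns $i$ and $j$, the entry $x_i$ is geometric with ratio $\rho_i/\rho_j$ on $[0,x_i+x_j]$. Summing the means over the rows, we see that $c_i-c_j$ has the same sign as $\rho_i-\rho_j$. If all $c_j$ are equal, then the rows are uniform and Lemma~\ref{l:simplex} applies.

Otherwise, suppose that $\alpha$ columns have sum $u$ and the others have sum $v>u$. We may take $\rho_j=\sigma<1$ on the first group of columns and $\rho_j=1$ on the second. The sum $s_p$ of row $p$ over the first group has law proportional to
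$$w_\alpha(s)\,w_{m-\alpha}(r_p-s)\,\sigma^s\qquad(s\in[0,r_p]).$$
These laws are $\alpha$-decreasing, and their means add up to $\alpha u\ge\alpha n$. By Theorem~\ref{t:one} we can couple the $s_p$ so that $\sum_ps_p=\alpha u$. Given these values, fill the two groups independently using Lemma~\ref{l:simplex}, which applies since $s_p\le u$ and $r_p-s_p\le v$. Row $p$ is then conditionally uniform on $\Delta_\alpha(s_p)\times\Delta_{m-\alpha}(r_p-s_p)$, so its law is $\mu_p$.
\end{proof}

\section{Hiding one coordinate}\label{s:hide}

Fix $N\in\Z^d_{>0}$ and let $\delta=1/(48d^2)$. A coordinate $j$ is \emph{long} if $\delta N_j\ge1$, and \emph{short} otherwise. A vector $x\in\Z^d_{\ge0}$ is \emph{tame} if
$$x_j\le\delta N_j\ \text{ for every long }j,\qquad\text{and}\qquad\sum_{j\text{ short}}x_j\le1.$$
Other vectors are \emph{wild}. The following lemma implies Theorem~\ref{t:many}, by taking $\nu_p=\tau_p$.

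\begin{lem}\label{l:tame}
Let $\tau_1,\dots,\tau_k$ be distributions on tame vectors whose means add up to $N$. Suppose that there exist decreasing measures $\nu_p\le\tau_p$ with $\sum_p\sum_x\nu_p(x)x_j\ge N_j/4$ for every long $j$. Then $\tau_1,\dots,\tau_k$ are compatible.
\end{lem}

\begin{proof}
We verify (\ref{e:dual}) for functions $f_p$ on the set of tame vectors. We first fix all but at most one coordinate of each $x_p$, controlling the sums only approximately. Claim~\ref{c:window}, with $\alpha=1$, will then make them exact.

Sample $x$ from $\tau_p$ and hide at most one coordinate, choosing each long $j$ with probability $\nu_p(x)/(d\tau_p(x))$. Let $z$ be obtained from $x$ by setting the hidden coordinate to zero. Given $z$ and the hidden index $j$, the law of $x_j$ is non-increasing on $[0,\lfloor\delta N_j\rfloor]$. On this interval define $g_{p,z,j}(a)=f_p(z+ae_j)$, where $e_j$ is the standard basis vector. Let $u_j$ be the expected amount hidden in coordinate $j$, summed over $p$. Then $u_j\ge N_j/(4d)$ for long $j$, and $u_j=0$ for short $j$.

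For each long $j$, apply Claim~\ref{c:tilt} with $b=3u_j/2$ to the functions $g_{p,z,j}$, weighted by their probabilities. This is allowed because each conditional mean is at most $\lfloor\delta N_j\rfloor/2$. We obtain $\lambda_j$ and random pivots. Subtract $\sum_j\lambda_jx_j$ from every $f_p(x)$. Up to an additive constant, this subtracts $\lambda_ja$ from $g_{p,z,j}(a)$.

Each $p$ now has a random \emph{option}. It is either a vector $z$ with nothing hidden, of cost $f_p(z)$, or a triple $(z,j,t)$ with $t$ a pivot of $g_{p,z,j}$, of cost $\Phi(g_{p,z,j})$. By (\ref{e:Phi}), the expected total cost is at most $\sum_p\E_{\tau_p}f_p$. Let $A_j$ be the sum of $z_j$ over the $k$ options, and let $B_j$ be the sum of $t$ over those which hide $j$. Then
\begin{equation}\label{e:means}
\E A_j=N_j-u_j\ \text{ for all }j,\qquad \E B_j=3u_j/2\ \text{ for long }j.
\end{equation}

We make the options deterministic in two steps. First, minimize the expected total cost over the laws of the options, subject to (\ref{e:means}). A basic optimal solution of this linear program has at most $k+2d$ non-zero variables. So at most $2d$ options remain random, as in the Shapley--Folkman lemma.

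Second, fix the other options and minimize again, keeping only the equations $\E A_j=N_j$ for short $j$. Every variable has coefficient $1$ in one normalization equation and, by tameness, in at most one other equation. Its remaining coefficients are zero. The matrix is thus totally unimodular, and the right-hand sides are integers. So there is a deterministic optimal solution.

Neither step increases the cost. For long $j$, the second step moves $A_j$ and $B_j$ away from the values in (\ref{e:means}) by at most $2d\delta N_j\le u_j/6$. Hence
$$\frac{B_j}2\le\frac{5u_j}6\le N_j-A_j\le\frac{7u_j}6\le B_j,$$
and in particular $N_j-A_j\ge\delta N_j$. Apply Claim~\ref{c:window} to the options which hide $j$. It fills in their hidden coordinates with sum $N_j-A_j$, so that the sum of the corresponding values $f_p(x_p)$ is at most their cost. Doing so for every long $j$ gives (\ref{e:dual}).
\end{proof}

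\section{Removing the tails}\label{s:tails}

In this section we prove Theorem~\ref{t:main}(a). We complete every wild row to a random table. We then show that a suitable mixture of these tables uses all of the wild mass and at most half of the mass of each tame vector. Lemma~\ref{l:tame} handles what is left.

Assume that $r_p\le\varepsilon S$ for all $p$, where $\varepsilon$ is sufficiently small in terms of $m$. We write $A\ll B$ if $A\le CB$ for a constant $C$ depending only on $m$. Let $c_m$ be a largest column sum, so that $r_p\le c_m/2$, and normalize $\rho_m=1$. Let $d=m-1$, and identify a row with its first $d$ entries. Then
$$L_p=\{x\in\Z^d_{\ge0}\;:\;x_j\le c_j\text{ for all }j,\ |x|\le r_p\}.$$
We use the terminology of Section~\ref{s:hide} with $N=(c_1,\dots,c_d)$. For $j\le m$ let $\bar x_{pj}$ be the mean of the $j$-th entry under $\mu_p$.

\begin{claim}\label{c:rho}
We have $\rho_j\le1$ for all $j$, and $\bar x_{pm}\ge r_p/m$ for all $p$.
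\end{claim}

\begin{proof}
Let $j\le d$ and $t=x_j+x_m$. Given the entries outside of columns $j$ and $m$, the entry $x_j$ is geometric with ratio $\rho_j$ on $[0,\min(c_j,t)]$. Since $c_j\le c_m$ and $t\le c_m/2$, we have $\min(c_j,t)\ge2c_jt/(c_j+c_m)$. If $\rho_j>1$, it follows that
$$\bar x_{pj}>\frac{c_j}{c_j+c_m}(\bar x_{pj}+\bar x_{pm}).$$
Summing over $p$ gives $c_j>c_j$, a contradiction. So $\rho_j\le1$. The conditional mean of $x_j$ is therefore at most $t/2$, whence $\bar x_{pj}\le\bar x_{pm}$ for every $j$.
\end{proof}

We compare $\mu_p$ with a product measure. For $j\le d$ let $h_{pj}=\min(r_p,c_j)$, and let $\gamma_{pj}$ be the distribution on $[0,h_{pj}]$ proportional to $\rho_j^a$. Let $\gamma_p=\gamma_{p1}\times\dots\times\gamma_{pd}$. Define
$$\ell_{pj}=\min\Big(h_{pj},\frac{\rho_j}{1-\rho_j}\Big),$$
where the fraction is infinite if $\rho_j=1$.

\begin{claim}\label{c:est}
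For all $p$ and $j\le d$ the following hold, with $\ell=\ell_{pj}$.
\begin{itemize}
\item[(i)] $\gamma_p(x)\le\mu_p(x)\ll\gamma_p(x)$ for $x\in L_p$.
\item[(ii)] If $\ell\le1/2$, then $\gamma_{pj}(0)\gg1$ and $\gamma_{pj}(1)\gg\ell$. If $\ell>1/2$, then $\gamma_{pj}(y)\gg1/\ell$ for $0\le y\le\min(h_{pj},2\ell+1)$.
\item[(iii)] $\bar x_{pj}\le\ell\ll\bar x_{pj}$, and $\ell\ll\varepsilon c_j$.
\end{itemize}
\end{claim}

\begin{proof}
The measure $\mu_p$ is $\gamma_p$ conditioned on $L_p$. By monotonicity, each $\gamma_{pi}$ gives mass at least $1/(2m)$ to the values not exceeding $r_p/(2m)$. Thus $\gamma_p(L_p)\gg1$, which proves (i).

The normalizing sum of $\gamma_{pj}$ is at most $1+\ell$, and $\rho_j\ge\ell/(1+\ell)$. So $\gamma_{pj}(y)\ge\ell^y/(1+\ell)^{y+1}$ for $y\le h_{pj}$, which proves (ii).

Under $\mu_p$, the conditional law of $x_j$ given the other coordinates is a truncated geometric law with ratio $\rho_j$. Hence $\bar x_{pj}\le\ell$. A vector in the support of $\gamma_p$ lies in $L_p$ if $x_j\le\lceil\ell/2\rceil$ and its other coordinates are at most $r_p/(2m)$. By (i) and (ii),
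$$\bar x_{pj}\gg\sum_{y\le\lceil\ell/2\rceil}y\,\gamma_{pj}(y)\gg\ell.$$
Finally, $\ell_{qj}=\min(r_q,\ell^*)$ for a number $\ell^*$ independent of $q$. Therefore
$$\ell_{qj}\ge\frac{r_q}{\varepsilon S}\min(\varepsilon S,\ell^*)\ge\frac{r_q}{\varepsilon S}\,\ell.$$
Summing over $q$, we get $c_j\gg\sum_q\ell_{qj}\ge\ell/\varepsilon$.
\end{proof}

The wild vectors are covered by the sets $\{x_j>\delta c_j\}$ for long $j$, together with the set $\{\sum_{j\text{ short}}x_j\ge2\}$. We call these at most $m$ sets the \emph{tails}.

\begin{claim}\label{c:tail}
Every tail $F$ satisfies $\sum_p\gamma_p(F)\ll\varepsilon$.
\end{claim}

\begin{proof}
Under $\gamma_p$, the coordinate $x_j$ is at most $h_{pj}$. If $\rho_j<1$, it is also stochastically dominated by the untruncated geometric law. Thus $\E x_j\le\ell_{pj}$ and $\E x_j(x_j-1)\le2\ell_{pj}^2$. Apply Markov's inequality to $X(X-1)$, where $X$ is either a long coordinate or the sum of the short ones. Recall that $\delta c_j\ge1$ for long $j$, and $c_j\ll1$ for short $j$. In both cases we obtain $\gamma_p(F)\ll\sum_j(\ell_{pj}/c_j)^2$. By Claim~\ref{c:est}(iii), this is $\ll\varepsilon\sum_j\bar x_{pj}/c_j$. Now sum over $p$.
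\end{proof}

To complete a row to a table we use dependent rounding. The statement below is the bipartite rounding theorem of~\cite{GKPS}, applied to the fractional parts of the entries.

\begin{thm}[Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS}]\label{t:GKPS}
Let $\xi$ be a non-negative real matrix with integer row and column sums. There exists a random integer matrix $Y$ with the same row and column sums such that $|Y_{qj}-\xi_{qj}|<1$ for all $q,j$, and for every row $q$ and every set $J$ of columns
$$\Prob(Y_{qj}>\xi_{qj}\text{ for all }j\in J)\le\prod_{j\in J}(\xi_{qj}-\lfloor\xi_{qj}\rfloor).$$
\end{thm}

Fix $p$ and $j\le d$, and let $W=c_j-\bar x_{pj}$. By Claim~\ref{c:est}(iii), we can split the indices $q\ne p$ into two groups on which the sums $W_1,W_2$ of $\bar x_{qj}$ are both at least $W/3$. Let $U_j$ be a uniformly random real number with $|U_j|\le1/(2m)$, chosen independently for each $j$. Put $\zeta_{qj}=U_jW_2/W$ on the first group and $\zeta_{qj}=-U_jW_1/W$ on the second. For $x\in L_p$ and $q\ne p$ define
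\begin{equation}\label{e:xi}
\xi_{qj}=\frac{c_j-x_j}{c_j-\bar x_{pj}}\,(1+\zeta_{qj})\,\bar x_{qj}.
\end{equation}
Then $\sum_{q\ne p}\xi_{qj}=c_j-x_j$, and $0\le\xi_{qj}\le(1+1/m)\bar x_{qj}$ as $\varepsilon$ is small. By Claim~\ref{c:rho}, the last entry $\xi_{qm}=r_q-\sum_{j\le d}\xi_{qj}$ is non-negative too.

Round $\xi$ using Theorem~\ref{t:GKPS}, and insert $x$ as row $p$. The result is a random table $Y$, whose law we denote by $\Prob_{p,x}$.

\begin{claim}\label{c:kernel}
For every $q$ and $y\in L_q$ we have
$$\sum_{p\ne q}\ \sum_{x\in L_p\text{ wild}}\mu_p(x)\,\Prob_{p,x}(Y_q=y)\le\tfrac12\mu_q(y).$$
\end{claim}

\begin{proof}
Fix $p\ne q$. Let $\varphi_j(\xi)=0$ if $|\xi-y_j|\ge1$, let $\varphi_j(\xi)=\xi$ if $0<\xi<y_j=1$, and let $\varphi_j(\xi)=1$ otherwise. Let $\psi_j(a)$ be the expectation of $\varphi_j(\xi_{qj})$ when $x_j=a$ in (\ref{e:xi}). By Theorem~\ref{t:GKPS} and the independence of the $U_j$,
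\begin{equation}\label{e:prod}
\Prob_{p,x}(Y_q=y)\le\prod_{j\le d}\psi_j(x_j).
\end{equation}
We show that for all integers $0\le b\le c_j/4$
\begin{equation}\label{e:psi}
\sum_{a\ge b}\gamma_{pj}(a)\psi_j(a)\ll\gamma_{qj}(y_j)\sum_{a\ge b}\gamma_{pj}(a).
\end{equation}
Let $\ell=\ell_{qj}$. Since $\xi_{qj}\le2\ell$, we may assume that $y_j<2\ell+1$, as otherwise $\psi_j=0$.

Suppose first that $\ell\le1/2$. Then either $y_j=0$ and $\psi_j\le1$, or $y_j=1$ and $\psi_j\le2\ell$. Claim~\ref{c:est}(ii) gives the stronger bound
\begin{equation}\label{e:short}
\psi_j(a)\ll\gamma_{qj}(y_j)\quad\text{for all }a.
\end{equation}
By Claim~\ref{c:est}(iii), this case includes every short $j$.

Suppose now that $\ell>1/2$, so that $\gamma_{qj}(y_j)\gg1/\ell$. For $a\le c_j/2$, the variable $\xi_{qj}$ is uniform on a real interval of length $\gg\ell$, and so $\psi_j(a)\ll1/\ell$. For $a>c_j/2$, monotonicity gives
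$$\gamma_{pj}(a)\le\frac4{c_j}\sum_{a'\ge b}\gamma_{pj}(a').$$
For fixed $U_j$, the number $\xi_{qj}$ is an affine function of $a$ whose slope has absolute value $\gg\ell/c_j$. As $\ell\le c_j$, it is within distance $1$ of $y_j$ for $\ll c_j/\ell$ values of $a$. Hence $\sum_a\psi_j(a)\ll c_j/\ell$. Combining the two ranges of $a$ proves (\ref{e:psi}).

Let $F$ be a tail. If $F=\{x_j>\delta c_j\}$, use (\ref{e:psi}) with $b=\lfloor\delta c_j\rfloor+1\le c_j/4$ in coordinate $j$. If $F$ is the remaining tail, use (\ref{e:short}) in the short coordinates. In all other coordinates use (\ref{e:psi}) with $b=0$. With (\ref{e:prod}) and Claim~\ref{c:est}(i), this gives
$$\sum_{x\in F\cap L_p}\mu_p(x)\,\Prob_{p,x}(Y_q=y)\ll\gamma_p(F)\,\gamma_q(y)\le\gamma_p(F)\,\mu_q(y).$$
By Claim~\ref{c:tail}, the sum over $p$ and $F$ is $\ll\varepsilon\mu_q(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
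Consider weights $0\le\theta(p,x)\le\mu_p(x)$, indexed by the pairs $(p,x)$ with $x\in L_p$ wild. By Claim~\ref{c:kernel}, the affine map $\theta\mapsto\theta'$ given by
$$\theta'(q,y)=\mu_q(y)-\sum_{p\ne q}\sum_x\theta(p,x)\,\Prob_{p,x}(Y_q=y)$$
sends this box to itself. So it has a fixed point $\theta$. Let
$$\pi=\sum_{p,x}\theta(p,x)\,\Prob_{p,x}.$$
This is a non-negative measure on tables. Its $q$-th marginal $\pi_q$ equals $\mu_q$ on wild vectors, by the choice of $\theta$. It is at most $\mu_q/2$ on tame vectors, by Claim~\ref{c:kernel}. Since the zero vector is tame, the total mass $\eta$ of $\pi$ is less than $1$.

The distributions $\tau_q=(\mu_q-\pi_q)/(1-\eta)$ are supported on tame vectors, and their means add up to $N$. Let $\nu_q\le\tau_q$ be the restriction of $\mu_q/2$ to tame vectors. It is decreasing by Claim~\ref{c:rho}. By Claims~\ref{c:est}(i) and~\ref{c:tail}, the wild vectors have total mass at most $1/2$ under $\sum_q\mu_q$. They therefore contribute at most $c_j/2$ to $\sum_q\bar x_{qj}=c_j$, and so $\sum_q\sum_x\nu_q(x)x_j\ge c_j/4$.

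By Lemma~\ref{l:tame}, there is a distribution $\tau$ on tables with marginals $\tau_1,\dots,\tau_k$. The distribution $\pi+(1-\eta)\tau$ has marginals $\mu_1,\dots,\mu_k$.
\end{proof}

\end{document}
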